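\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sb}{\mathbb{G}}
\newcommand{\Ht}{\mathbb{H}}
\newcommand{\Bp}{\mathbf{B}}
\newcommand{\rmd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Bergman projection on rational images of the polydisk]
{An elementary proof of $L^p$ regularity of the Bergman projection
on rational proper images of the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Krantz and Yuan proved that on a bounded domain which is a rational
proper holomorphic image of the polydisk, the Bergman projection is
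$L^p$-bounded for all $p$ near $2$. We prove this by a M\"obius substitution
and H\"older's inequality, without any theory of weights. The proof gives an
explicit interval in terms of the degree of the Jacobian, and this interval
is sharp for the symmetrized polydisks and the rational Hartogs triangles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain and let $A^2(\Omega)$ be the
subspace of holomorphic functions in $L^2(\Omega)$. The orthogonal projection
$\Bp_\Omega$ onto this subspace is the Bergman projection. It is called
$L^p$-bounded if $\|\Bp_\Omega h\|_{L^p}\le C\|h\|_{L^p}$ for all
$h\in L^2(\Omega)\cap L^p(\Omega)$.

It has been known since the 1970s that this estimate holds for all
$1<p<\infty$ on the ball and on smooth strongly pseudoconvex domains
\cite{FR74,PS77}. Later work on non-smooth domains showed that the range of
$p$ may be a smaller interval \cite{LS04,EM16}, or may consist of $p=2$ alone
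\cite{Zey13,EM17}. Chen, Krantz and Yuan \cite[Theorem 3.1]{CKY20} ruled out
the last possibility whenever there is a rational proper holomorphic map
$\Phi$ from the polydisk $\D^n$ onto $\Omega$.

Their proof begins with Bell's transformation rule, which reduces the problem
to an estimate on $\D^n$ with the weight $|J|^{2-p}$, where $J$ is the complex
Jacobian determinant of $\Phi$. They move this estimate to a product of half
planes, verify the $A_p^+$ condition in each variable, and invoke the weighted
norm theorem of Lanzani and Stein \cite{LS04}. For the symmetrized polydisk,
Chen, Jin and Yuan \cite{CJY23} and Huo and Wick \cite{HW24} later worked
directly on the disk, using a quantitative form of the B\'ekoll\'e--Bonami
theorem \cite{BB78} instead. In particular, \cite[\S3]{HW24} treats the weights
$\prod_{j=1}^d|w-a_j|^{2-p}$, $a_j\in\D$, on the same interval of $p$ that
appears below. Each of these arguments rests on a general weighted norm
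inequality for the Bergman projection. For other classes of ramified
coverings, see \cite{BCEM22,DM23,CM26}.

In this article the theorem of Chen, Krantz and Yuan is proved in full without
such an inequality. Write $J=P/Q$, where in each variable the polynomials $P$
and $Q$ have degrees at most $d$ and $d+2$ respectively. We show that
$\Bp_\Omega$ is $L^p$-bounded for
\[
\frac{2d+2}{d+2}<p<\frac{2d+2}{d},
\]
with a bound that depends only on $n$, $d$ and $p$ (cf.\ Theorem \ref{main} in
\S\ref{S:main}). The only results quoted in the proof are Bell's $L^2$ identity
and the change of variables formula for proper maps. No $L^p$ estimate is
assumed, not even the unweighted one on the disk, and the Forelli--Rudin
estimates are not used.

The idea is to couple two exponents. Let $\ell$ be an affine function, and
integrate $(1-|w|^2)^{s/2-1}|\ell(w)|^{-s}$ against the modulus of the Bergman
kernel of the disk. After a M\"obius substitution the kernel cancels exactly,
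and an elementary integral is left. Consequently each of $P$ and $Q$ yields a
test function for Schur's test, and these two functions are all that is
needed.

Several ingredients are borrowed. The reduction to the weight $|J|^{2-p}$, the
treatment of one variable at a time, and the splitting of a polynomial into
linear factors by H\"older's inequality come from \cite{CKY20}. Schur's test
with powers of $1-|z|^2$ goes back to Forelli and Rudin \cite{FR74}, and
M\"obius substitutions are standard in that setting. Test functions containing
also a power of a coordinate are used in \cite{EM16,EM17}. Writing a weight as
$vu^{1-p}$ follows the easy direction of Jones's factorization theorem
\cite{Jon80}. What is added here is the choice of test functions, the
cancellation that verifies them, and the resulting interval for an arbitrary
rational covering.

The test functions are constructed in \S\ref{S:test}, and the theorem is
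deduced in \S\ref{S:main}. In \S\ref{S:sym} and \S\ref{S:hartogs} we count
degrees in two families of examples and recover boundedness on the known sharp
intervals.

\section{Analysis of the Test Functions}
\label{S:test}

Let $\mathrm{d}A$ and $\mathrm{d}V$ be Lebesgue measure on $\C$ and on $\C^n$.
For $z\in\D^n$ and measurable $f:\D^n\to[0,\infty]$, put
\[
\delta(z)=\prod_{j=1}^n(1-|z_j|^2),\qquad
\Bp^+f(z)=\frac1{\pi^n}\int_{\D^n}
\frac{f(w)\rmd V(w)}{\prod_{j=1}^n|1-\bar z_jw_j|^2}.
\]
The kernel of $\Bp^+$ is symmetric in $z$ and $w$. It is the modulus of the
Bergman kernel of $\D^n$, so $|\Bp_{\D^n}g|\le\Bp^+|g|$ for $g\in L^2(\D^n)$.

\begin{lemma}
\label{integral}
For $0<s<2$,
\[
M_s:=\sup_{c\in\C}\ \frac1\pi\int_{\D}
\frac{(1-|\zeta|^2)^{s/2-1}}{|1-c\zeta|^{s}}\rmd A(\zeta)<\infty.
\]
\end{lemma}

\begin{proof}
After a rotation, $c\ge0$. For $\zeta=\rho e^{i\theta}$ we have
$1-|\zeta|^2\ge1-\rho$ and
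\[
|1-c\zeta|=|e^{-i\theta}-c\rho|\ge|\sin\theta|.
\]
So the integrand is at most $(1-\rho)^{s/2-1}|\sin\theta|^{-s}$, which settles
the case $s<1$.

If $1\le s<2$, fix $t\in(s/2,1)$ and use also
$|1-c\zeta|\ge|1-c\rho|\ge|\rho-b|$, where $b=1/\max(1,c)\in(0,1]$. The
integrand is then at most $|\sin\theta|^{-t}$ times
\[
(1-\rho)^{s/2-1}|\rho-b|^{t-s}\le(1-\rho)^{t-s/2-1}+|\rho-b|^{t-s/2-1};
\]
to see this inequality, replace both bases on the left by the smaller one.
The right side has integral at most $3/(t-s/2)$ over $0<\rho<1$, and
$|\sin\theta|^{-t}$ is integrable.
\end{proof}

\begin{proposition}
\label{test}
Let $0<s<2$, let $k\ge1$ be an integer, and let $P\not\equiv0$ be a polynomial
on $\C^n$ of degree at most $k$ in each variable. Then the function
$u=\delta^{s/2-1}|P|^{-s/k}$, with values in $(0,\infty]$, satisfies
\[
\Bp^+u\le M_s^n\,u\qquad\text{on }\D^n.
\]
\end{proposition}

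\begin{proof}
First let $n=k=1$. Fix $z\in\D$. We may assume $P(z)\ne0$, since otherwise
$u(z)=\infty$. Substitute $w=(z-\zeta)/(1-\bar z\zeta)$, $\zeta\in\D$, for which
\[
1-|w|^2=\frac{(1-|z|^2)(1-|\zeta|^2)}{|1-\bar z\zeta|^2},\qquad
\frac{\mathrm{d}A(w)}{|1-\bar zw|^2}
=\frac{\mathrm{d}A(\zeta)}{|1-\bar z\zeta|^2}.
\]
The function $(1-\bar z\zeta)P(w)$ is affine in $\zeta$ and equals $P(z)$ at
$\zeta=0$. Hence
\[
P(w)=P(z)\,\frac{1-c\zeta}{1-\bar z\zeta}
\]
for some $c\in\C$. In the integral defining $\Bp^+u(z)$, these three identities
contribute the powers $2-s$, $-2$ and $s$ of $|1-\bar z\zeta|$. The powers
cancel, and
\[
\Bp^+u(z)=\frac{u(z)}{\pi}\int_{\D}
\frac{(1-|\zeta|^2)^{s/2-1}}{|1-c\zeta|^{s}}\rmd A(\zeta)\le M_s\,u(z).
\]

Next let $n=1$ and let $k$ be arbitrary. Write $P=\ell_1\cdots\ell_k$ with
factors of degree at most one, constants being allowed, and put
$u_j=\delta^{s/2-1}|\ell_j|^{-s}$. Then $u=\prod_ju_j^{1/k}$, and H\"older's
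inequality gives
\[
\Bp^+u\le\prod_{j=1}^k(\Bp^+u_j)^{1/k}\le M_s\,u.
\]

For general $n$, Tonelli's theorem gives $\Bp^+=\Bp_1^+\cdots\Bp_n^+$, where
$\Bp_j^+$ is the one-variable operator acting in $z_j$. As a function of $z_j$
alone, $u$ is either identically $\infty$ or a positive multiple of a function
just treated. Thus $\Bp_j^+u\le M_su$ for each $j$, and we apply these $n$
inequalities in turn.
\end{proof}

\section{Main Theorem}
\label{S:main}

We recall two standard facts about a proper holomorphic map $\Phi:X\to\Omega$
between bounded domains in $\C^n$, with Jacobian $J=\det\Phi'$. First,
$J\not\equiv0$, and outside proper analytic subsets $\Phi$ is a covering with a
finite number $N$ of sheets \cite[\S15.1]{Rud80}. So for measurable $g\ge0$,
\begin{equation}
\label{change}
\int_X(g\circ\Phi)\,|J|^2\rmd V=N\int_\Omega g\rmd V.
\end{equation}
Second, Bell's rule (\cite[Theorem 1]{Bel81}, see also \cite{Bel82}) states that
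\begin{equation}
\label{bell}
J\cdot\big((\Bp_\Omega h)\circ\Phi\big)=\Bp_X\big(J\cdot(h\circ\Phi)\big)
\qquad\text{for }h\in L^2(\Omega).
\end{equation}

Now let $X=\D^n$ and let $\Phi$ be rational. Then $J$ is rational as well, so
there are nonzero polynomials $P,Q$ and an integer $d\ge1$ such that
\begin{equation}
\label{degree}
J=\frac PQ,\qquad\deg_{z_j}P\le d,\qquad\deg_{z_j}Q\le d+2
\qquad(1\le j\le n).
\end{equation}
Nothing is assumed about the location of the zeros of $P$ and $Q$.

\begin{theorem}
\label{main}
Let $\Phi$ be a rational proper holomorphic map from $\D^n$ onto a bounded
domain $\Omega\subset\C^n$, and let $d$ be as in \eqref{degree}. Then
$\Bp_\Omega$ is $L^p$-bounded for $p\in(r,r')$, where
\[
r=\frac{2d+2}{d+2}<2\qquad\text{and}\qquad r'=\frac{2d+2}{d}>2
\]
are conjugate exponents. The bound depends only on $n$, $d$ and $p$.
\end{theorem}

\begin{proof}
The case $p=2$ is trivial. Since $\Bp_\Omega$ is self-adjoint, duality reduces
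the rest to the case $2<p<2+2/d$. Put
\[
s=d(p-2),\qquad\sigma=\frac{(d+2)(p-2)}{p-1}.
\]
Then $0<s<2$ and $(p-1)(2-\sigma)=2-s$, so $0<\sigma<2$ too. Define
\[
u=\delta^{\sigma/2-1}|Q|^{-\sigma/(d+2)},\qquad v=\delta^{s/2-1}|P|^{-s/d}.
\]
These functions are positive, and finite almost everywhere. By Proposition
\ref{test}, $\Bp^+u\le Mu$ and $\Bp^+v\le Mv$, where $M=\max(M_\sigma,M_s)^n$.
Moreover $u^{p-1}=\delta^{s/2-1}|Q|^{2-p}$, so that
\begin{equation}
\label{factor}
u^{p-1}|J|^{2-p}=v\qquad\text{a.e.}
\end{equation}

We now carry out Schur's test. For measurable $f\ge0$, H\"older's inequality
gives, almost everywhere,
\[
(\Bp^+f)^p\le(\Bp^+u)^{p-1}\,\Bp^+(f^pu^{1-p})
\le M^{p-1}u^{p-1}\,\Bp^+(f^pu^{1-p}).
\]
Multiply by $|J|^{2-p}$ and integrate. By \eqref{factor} and the symmetry of
the kernel,
\begin{equation}
\label{weighted}
\begin{split}
\int_{\D^n}(\Bp^+f)^p|J|^{2-p}\rmd V
&\le M^{p-1}\int_{\D^n}v\,\Bp^+(f^pu^{1-p})\rmd V\\
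&=M^{p-1}\int_{\D^n}f^pu^{1-p}\,\Bp^+v\rmd V\\
&\le M^{p}\int_{\D^n}f^p|J|^{2-p}\rmd V.
\end{split}
\end{equation}

Finally, let $h\in L^p(\Omega)\subset L^2(\Omega)$ and take
$f=|J|\,|h\circ\Phi|$. By \eqref{bell},
$|J|\,|(\Bp_\Omega h)\circ\Phi|\le\Bp^+f$. So \eqref{weighted} yields
\[
\int_{\D^n}|(\Bp_\Omega h)\circ\Phi|^p|J|^2\rmd V
\le M^p\int_{\D^n}|h\circ\Phi|^p|J|^2\rmd V.
\]
By \eqref{change}, this says that
$\|\Bp_\Omega h\|_{L^p(\Omega)}\le M\|h\|_{L^p(\Omega)}$.
\end{proof}

\begin{remark}
If $2<p<2+1/(d+1)$, then $s<1$ and $\sigma<1$. Hence the theorem as stated in
\cite{CKY20}, which asserts the existence of some interval $(r,r')$ around $2$,
needs only the first paragraph of the proof of Lemma \ref{integral}.
\end{remark}

\section{Application to Symmetrized Polydisks}
\label{S:sym}

Let $n\ge2$ and let $\Phi_n:\C^n\to\C^n$ have the elementary symmetric
polynomials as its components. It maps $\D^n$ properly onto the symmetrized
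polydisk $\Sb^n=\Phi_n(\D^n)$. Its Jacobian is the Vandermonde product
$\prod_{j<k}(z_j-z_k)$, of degree $n-1$ in each variable. Theorem \ref{main}
therefore applies with $Q=1$ and $d=n-1$.

\begin{corollary}
The projection $\Bp_{\Sb^n}$ is $L^p$-bounded for
$\frac{2n}{n+1}<p<\frac{2n}{n-1}$.
\end{corollary}

\begin{remark}
This interval is larger than the one in \cite[\S4]{CKY20}. It was found in
\cite[Remark 1.5]{CJY23}, and Huo and Wick \cite[Theorem 1.1]{HW24} proved that
$\Bp_{\Sb^n}$ is $L^p$-bounded for no other $p$. Taking $n=d+1$ shows that, for
every $d\ge1$, the interval in Theorem \ref{main} is the largest one that
depends on $d$ alone.
\end{remark}

\section{Application to Hartogs Triangles}
\label{S:hartogs}

Let $\D^*=\D\setminus\{0\}$. Square-integrable holomorphic functions on
$\D\times\D^*$ extend to $\D^2$, so the two domains have the same Bergman
kernel. Since \eqref{change} and \eqref{bell} hold for $X=\D\times\D^*$, the
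proof of Theorem \ref{main} applies unchanged to rational proper maps defined
on $\D\times\D^*$.

For coprime positive integers $m$ and $l$, let
\[
\Ht^{m/l}=\{z\in\C^2:|z_1|^{m/l}<|z_2|<1\}.
\]
As in \cite[\S5]{CKY20}, we use the proper map
$(z_1,z_2)\mapsto(z_1z_2^l,z_2^m)$ from $\D\times\D^*$ onto $\Ht^{m/l}$. Its
Jacobian is $mz_2^{m+l-1}$, so we may take $d=m+l-1$.

\begin{corollary}
The projection $\Bp_{\Ht^{m/l}}$ is $L^p$-bounded for
$\frac{2m+2l}{m+l+1}<p<\frac{2m+2l}{m+l-1}$.
\end{corollary}

\begin{remark}
This result is due to Edholm and McNeal \cite{EM16,EM17}, who derived it from
estimates for the Bergman kernel of $\Ht^{m/l}$ and showed that the interval
cannot be enlarged.
\end{remark}

\section{Concluding Remarks}

The gap of two between the degree bounds in \eqref{degree} is what makes the
powers of $\delta$ agree in \eqref{factor}. It reflects the fact that a nonzero
rational $1$-form on the Riemann sphere has two more poles than zeros.

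Since the proof sees only degrees, its interval need not be optimal for a
particular domain. For the identity map of $\D^n$, Theorem \ref{main} gives
$(4/3,4)$, while the true range is $(1,\infty)$. We do not address the exact
range for a given covering.

\begin{thebibliography}{BCEM22}

\bibitem[BB78]{BB78}
D.~B\'ekoll\'e and A.~Bonami.
\newblock In\'egalit\'es \`a poids pour le noyau de Bergman.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A-B}, 286(18):A775--A778, 1978.

\bibitem[BCEM22]{BCEM22}
C.~Bender, D.~Chakrabarti, L.~D. Edholm, and M.~Mainkar.
\newblock $L^p$-regularity of the Bergman projection on quotient domains.
\newblock {\em Canad. J. Math.}, 74, 2022. arXiv:2004.02598.

\bibitem[Bel81]{Bel81}
S.~R. Bell.
\newblock Proper holomorphic mappings and the Bergman projection.
\newblock {\em Duke Math. J.}, 48:167--175, 1981.

\bibitem[Bel82]{Bel82}
S.~R. Bell.
\newblock The Bergman kernel function and proper holomorphic mappings.
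\newblock {\em Trans. Amer. Math. Soc.}, 270(2):685--691, 1982.

\bibitem[CJY23]{CJY23}
L.~Chen, M.~Jin, and Y.~Yuan.
\newblock Bergman projection on the symmetrized bidisk.
\newblock {\em J. Geom. Anal.}, 33, 2023. arXiv:2004.02785.

\bibitem[CKY20]{CKY20}
L.~Chen, S.~G. Krantz, and Y.~Yuan.
\newblock $L^p$ regularity of the Bergman projection on domains covered by the
polydisk.
\newblock {\em J. Funct. Anal.}, 279, 2020. arXiv:1903.10497.

\bibitem[CM26]{CM26}
D.~Chakrabarti and A.~Monguzzi.
\newblock The $L^p$-regularity problem for the Bergman projection of
two-dimensional Rudin ball quotients.
\newblock Preprint, 2026. arXiv:2601.23074.

\bibitem[DM23]{DM23}
G.~Dall'Ara and A.~Monguzzi.
\newblock Nonabelian ramified coverings and $L^p$-boundedness of Bergman
projections in $\C^2$.
\newblock {\em J. Geom. Anal.}, 33, 2023. arXiv:2205.11118.

\bibitem[EM16]{EM16}
L.~D. Edholm and J.~D. McNeal.
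\newblock The Bergman projection on fat Hartogs triangles: $L^p$ boundedness.
\newblock {\em Proc. Amer. Math. Soc.}, 144(5):2185--2196, 2016.

\bibitem[EM17]{EM17}
L.~D. Edholm and J.~D. McNeal.
\newblock Bergman subspaces and subkernels: degenerate $L^p$ mapping and zeroes.
\newblock {\em J. Geom. Anal.}, 27:2658--2683, 2017.

\bibitem[FR74]{FR74}
F.~Forelli and W.~Rudin.
\newblock Projections on spaces of holomorphic functions in balls.
\newblock {\em Indiana Univ. Math. J.}, 24:593--602, 1974.

\bibitem[HW24]{HW24}
Z.~Huo and B.~D. Wick.
\newblock $L^p$ regularity of the Bergman projection on the symmetrized polydisc.
\newblock {\em Canad. J. Math.}, published online, 2024. arXiv:2303.10002.

\bibitem[Jon80]{Jon80}
P.~W. Jones.
\newblock Factorization of $A_p$ weights.
\newblock {\em Ann. of Math. (2)}, 111:511--530, 1980.

\bibitem[LS04]{LS04}
L.~Lanzani and E.~M. Stein.
\newblock Szeg\"o and Bergman projections on non-smooth planar domains.
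\newblock {\em J. Geom. Anal.}, 14(1):63--86, 2004.

\bibitem[PS77]{PS77}
D.~H. Phong and E.~M. Stein.
\newblock Estimates for the Bergman and Szeg\"o projections on strongly
pseudo-convex domains.
\newblock {\em Duke Math. J.}, 44(3):695--704, 1977.

\bibitem[Rud80]{Rud80}
W.~Rudin.
\newblock {\em Function Theory in the Unit Ball of $\C^n$}.
\newblock Springer-Verlag, New York, 1980.

\bibitem[Zey13]{Zey13}
Y.~E. Zeytuncu.
\newblock $L^p$ regularity of weighted Bergman projections.
\newblock {\em Trans. Amer. Math. Soc.}, 365(6):2959--2976, 2013.

\end{thebibliography}

\end{document}
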